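# Interacting urns on infinite graphs: no percolation for any exponent α > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Pólya urns with graph-based competition (WARM) on an arbitrary bounded-degree graph, with firing rates bounded above and below. For every reinforcement exponent α > 1, we prove that the surviving edges form clusters of bounded size and that all urn proportions converge almost surely. Finiteness of the clusters was previously known only for sufficiently large α. The percolation threshold is therefore exactly α = 1. On ℤᵈ, d ≥ 2, the largest cluster diameter has order (α−1)^{−1/2} as α ↓ 1. At α = 1 the urns on ℤᵈ converge to a random state with infinite susceptibility.

## 1. Introduction

Bandyopadhyay and Das [BD] ask whether the convergence known for finitely many interacting urns persists on infinite graphs. Their original aim was to find critical behaviour in such systems. They prove convergence for linear, irreducible, aperiodic reinforcement, where the limit is deterministic, and note that this does not establish criticality. They also name two obstacles: stochastic approximation does not extend directly to infinite systems, and there is no evident Athreya–Karlin embedding.

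We address both convergence and criticality for the WARM model [HHKR], one of the interacting urn schemes that motivate [BD], in the regimes where its limit is random.

**The model.** Let G = (V,E) be a countable simple graph without isolated vertices, with degrees at most Δ, where Δ ≥ 2. Each edge has a tally $N_e(t)$, with $N_e(0)=1$. Vertex v fires at the times of an independent Poisson process of rate $\lambda_v\in[1,\Lambda]$. It then adds one ball to an incident edge e, chosen with probability
$$N_e^\alpha/S_v,\qquad S_v=\sum_{f\ni v}N_f^\alpha .$$
The process is well defined because each $N_e(t)$ depends on almost surely finitely many firings [HHK1, §2]. An edge *survives* if $N_e(t)\to\infty$. A *cluster* is a connected component of surviving edges.

**Best previous results.**

- For α < 1, the normalized tallies converge to a deterministic limit. Couzinié and Hirsch [CH] conjectured this and proved it for α < 1/2. Qin [Q], and independently Angel, Hermon and Yao [AHY], proved it in full in 2026.
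- For α *sufficiently large*, Hirsch, Holmes and Kleptsyn [HHK1] proved that all clusters are finite. In that range even the edges that are ever reinforced do not percolate.
- For general α > 1, the same authors studied those clusters that happen to be finite, and showed that increasingly large ones appear as α ↓ 1 [HHK3].
- For every α > 1, infinite clusters do occur on suitable trees with exponentially decaying rates [HHK2].

To my knowledge, finiteness of clusters and convergence for all α > 1 were open even on ℤ² with unit rates.

**Theorem 1.** *Let α > 1 and $\Gamma=\frac{\alpha}{\alpha-1}(2\Lambda\Delta)^{2\alpha}$. Almost surely:*

1. *Every cluster is finite. It has at most $1+2\Delta\Gamma$ vertices and contains no path with more than $\pi\sqrt\Gamma$ edges.*
2. *$N_e(t)/t$ converges for every edge e, and the limit is positive exactly when e survives.*

For 0 ≤ α ≤ 1 every edge survives, since its jump rate is eventually at least $ct^{-\alpha}$. So on every infinite connected graph of bounded degree, **an infinite cluster exists if and only if α ≤ 1**. By [HHK2], the lower bound on the rates cannot be dropped.

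The powers of α−1 in Theorem 1 are optimal.

**Theorem 2.** *There is c > 0 such that, for unit rates and 1 < α < 1+c, almost surely:*

1. *On ℤᵈ, d ≥ 2, infinitely many clusters have diameter at least $c(\alpha-1)^{-1/2}$.*
2. *On a regular tree of degree at least 3, infinitely many clusters have at least $c\,[(\alpha-1)\log\frac1{\alpha-1}]^{-1}$ vertices.*

The threshold α = 1 is Pólya's original linear rule. There each $N_e$ is a time change of a Yule process $Y_e$, and these Yule processes are independent (§6). The limits $W_e=\lim_{r\to\infty} e^{-r}Y_e(r)$ are i.i.d. Exp(1).

**Theorem 3.** *Let α = 1 and G = ℤᵈ, d ≥ 2, with unit rates. Then $N_e(t)/t$ converges in L¹ to a limit $X_e>0$. The field X is a function of W and satisfies $\sum_{e\ni v}X_e=2$ at every vertex. For every edge e, the covariances $\chi(e,f)=\operatorname{Cov}(\log X_e,W_f)$ are finite, but*
$$\sum_f|\chi(e,f)|=\infty .$$

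Starting $Y_f$ with one extra ball size-biases $W_f$. Thus χ(e,f) is the mean response of $\log X_e$ to that ball. The total response is infinite, so it cannot decay like $\operatorname{dist}(e,f)^{-d-\delta}$ for any δ > 0. This is critical behaviour of the kind sought in [BD]. We do not determine the exact asymptotics of χ.

**Idea of the proof of Theorem 1.** We adapt Rubin's exponential embedding [D], giving each vertex its own clock. Along a surviving path, an alternating sum of independent edge variables must equal a signed sum of the two endpoint clocks. Information travels only a distance O(log t) by time t, so the endpoints barely feel the variables in the middle of a long path. Survival is therefore an unlikely coincidence.

This coincidence has to occur at many time scales, which beats the exponential number of paths that move away quickly. A second argument excludes short even cycles and so handles winding paths.

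## 2. Vertex clocks

Paths are always self-avoiding, and their length is their number of edges. Put
$$\mathcal E(m)=\{e:N_e(\infty)\ge m\}.$$
The main step is the following uniform estimate.

**Proposition 4.** *Let α > 1. There are integers m(ℓ) such that, as ℓ → ∞ through even integers,*
$$P\big(\mathcal E(m(\ell))\text{ contains a path of length }\ell\text{ from }o\big)\to0$$
*uniformly over finite graphs of degree at most Δ, rates in [1,Λ], and vertices o.*

In §§2–3, G is finite, ℓ is large, and all constants depend only on α, Δ and Λ.

Let $\xi=(\xi_{e,k})_{e\in E,\,k\ge1}$ be i.i.d. Exp(1), and set $A_e(n)=\sum_{k<n}\xi_{e,k}k^{-\alpha}$. Define the process, jump by jump, by
$$y_v(t)=\frac{\lambda_v}{S_v(t)},\qquad \tau_v(t)=\int_0^ty_v(s)\,ds,\qquad N_{uv}(t)=\max\{n:A_{uv}(n)\le\tau_u(t)+\tau_v(t)\}.$$
Let $\mathcal F_t=\sigma(N(s):s\le t)$. Given $\mathcal F_t$, the residuals $A_e(N_e(t)+1)-\tau_u(t)-\tau_v(t)$, for e = uv, are independent exponentials with rates $N_e(t)^\alpha$. Hence e jumps at rate $N_e^\alpha(y_u+y_v)$, and N is the WARM. The construction has the following property.

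**Causality.** Changing coordinates $\xi_{e,n}$ with $n>N_e(t)$ does not change the trajectory on [0,t].

Let B be the ball of radius ℓ about o. Put $t_0=\ell^2$ and $b=5\Lambda$, and define
$$\mathcal G=\Big\{\tfrac{t}{2\Delta}\le\max_{e\ni v}N_e(t)<bt\ \text{ for all }v\in B,\ t\ge t_0\Big\}.$$
In the original construction, $\mathcal G$ holds if every vertex within distance ℓ+1 of o has fired between t/2 and 2Λt times by each time $t\ge t_0$. Therefore $P(\mathcal G^c)\le C\Delta^{\ell}e^{-c\ell^2}\to0$.

On $\mathcal G$ we have $ct^{-\alpha}\le y_v(t)\le Ct^{-\alpha}$ for $v\in B$ and $t\ge t_0$. So, for a constant $\kappa\in(0,\frac12]$,
$$\tau_v(\infty)-\tau_v(t)\le Ct^{1-\alpha}\le1,\qquad y_v(4t)\ge\kappa\, y_v(t).\tag{1}$$

For a path γ from x to x′ with edges $e_1,\dots,e_k$, put $A_\gamma(m)=\sum_i(-1)^{i-1}A_{e_i}(m)$.

**Lemma 5 (alternating sums).** *Suppose $\mathcal G$ holds, $m\ge bt_0$, and $\gamma\subset\mathcal E(m)$ is a path in B of length k ≤ 2ℓ. Then, with T = m/b,*
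$$\big|A_\gamma(m)-\tau_x(T)+(-1)^k\tau_{x'}(T)\big|\le C\ell\, m^{1-\alpha}.$$

*Proof.* For $e=uv\in\gamma$ we have $N_e(T)<m\le N_e(\infty)$. Thus
$$\tau_u(T)+\tau_v(T)<A_e(m)\le\tau_u(\infty)+\tau_v(\infty).$$
Apply (1) and sum with alternating signs. The interior clocks cancel. ∎

The next lemma is deterministic. A tilde marks the trajectory built from a second array $\tilde\xi$.

**Lemma 6 (finite speed of influence).** *There are constants a > 0 and θ ∈ (0,1) with the following property. Let $\xi,\tilde\xi\in\mathcal G$ have the same trajectory up to a time $s_0\ge t_0$, and let $T\ge s_0$. Let $H\subset E$, and suppose the H-ball of radius ρ about x lies in B. Suppose each edge e incident to a vertex at H-distance less than ρ from x satisfies one of:*

- *(a) $e\in H$, and $\xi_{e,k}=\tilde\xi_{e,k}$ for all k < bT;*
- *(b) e is not reinforced after time $s_0$ in either trajectory.*

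*Then $|\tau_x(T)-\tilde\tau_x(T)|\le T^a\theta^\rho$.*

*Proof.* Put $\delta_v(t)=\sup_{s\le t\wedge T}|\tau_v(s)-\tilde\tau_v(s)|$. By (1), $\delta_v\le1$ on B. Fix v at H-distance less than ρ from x, and fix $t\ge s_0$. Let D be the maximum of $\delta_u(2t)$ over the H-neighbours u of v, or 0 if there are none. We claim that
$$\delta_v(2t)\le\delta_v(t)+(1-\kappa)D.\tag{2}$$
We may assume t < T. By symmetry it suffices to bound $\tau_v(s)-\tilde\tau_v(s)$ from above for $s\in[t,2t\wedge T]$. Put $h=D/y_v(t)$, and note that $y_v$ is nonincreasing.

If h ≥ 2t, the difference is at most $\delta_v(t)+ty_v(t)\le\delta_v(t)+D/2$, as required.

If h < 2t, let $\phi(s)=\tau_v(s+h)-\tilde\tau_v(s)$. Then $\phi(t)\le\delta_v(t)+D$. Suppose $\phi(s)\ge D$. For an edge uv of type (a),
$$\tau_v(s+h)+\tau_u(s+h)\ge\tilde\tau_v(s)+D+\tau_u(s)\ge\tilde\tau_v(s)+\tilde\tau_u(s).$$
Since $\tilde N_{uv}(s)<bT$, this gives $N_{uv}(s+h)\ge\tilde N_{uv}(s)$. For an edge of type (b), these two tallies are equal. Hence $y_v(s+h)\le\tilde y_v(s)$.

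So $\phi'\le0$ almost everywhere on $\{\phi\ge D\}$, and $\phi\le\delta_v(t)+D$ throughout the interval. By (1),
$$\tau_v(s)-\tilde\tau_v(s)\le\phi(s)-hy_v(4t)\le\delta_v(t)+(1-\kappa)D.$$
This proves (2).

Let $\theta=\sqrt{1-\kappa}$, and let $D_k(t)$ be the maximum of $\delta_v(t)$ over the H-ball of radius k about x. Then $D_k(s_0)=0$, $D_\rho\le1$, and
$$D_k(2t)\le D_k(t)+\theta^2D_{k+1}(2t)\qquad(k<\rho).$$
Induction upward in i and downward in k gives $D_k(2^is_0)\le(1-\theta)^{-i}\theta^{\rho-k}$. Take k = 0 and $i=\lceil\log_2(T/s_0)\rceil\le\log_2T$. ∎

Put $M=(a+\alpha-1)/\log(1/\theta)$.

**Lemma 7 (survival pins a coordinate).** *Let γ and m satisfy the hypotheses of Lemma 5 for both ξ and $\tilde\xi$. Suppose that, among the coordinates (e,k) with $e\in\gamma$ and k < m, the arrays differ at most at one, (f,n). Suppose Lemma 6 applies at both ends of γ, with T = m/b and $\rho\ge M\log m$. Then*
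$$|\xi_{f,n}-\tilde\xi_{f,n}|\le C\ell\,n^\alpha m^{1-\alpha}.$$

*Proof.* The endpoint clocks at time T differ by at most $m^a\theta^\rho\le m^{1-\alpha}$. Lemma 5 then gives $|A_\gamma(m)-\tilde A_\gamma(m)|\le C\ell m^{1-\alpha}$. The left side equals $n^{-\alpha}|\xi_{f,n}-\tilde\xi_{f,n}|$. ∎

## 3. Proof of Proposition 4

Fix an integer K with $K(\alpha-1)\ge\alpha+4$, so that $n^\alpha(n^K)^{1-\alpha}\le n^{-4}$. Set
$$\varepsilon=(\log\ell)^{-1/2},\qquad R=\lfloor\varepsilon\ell\rfloor,\qquad Q=\lceil e^{\varepsilon^{1/3}\ell}\rceil,\qquad Q_i=Q^{K^i}.$$
Let U be the ball of radius R about o. For large ℓ, any quantity bounded by $e^{C\sqrt\varepsilon\,\ell}$ is at most Q, while $\log Q_5=o(\ell)$. We prove the proposition with $m(\ell)=Q_5$. "With high probability" means with probability tending to 1, uniformly in G, the rates and o.

### Step 1. Surviving paths move slowly

*Claim. With high probability, every path in $\mathcal E(Q)$ from o of length at most 2ℓ stays in U.*

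Fix a path γ from o of length at most 2ℓ that ends on first reaching distance R. Let $\mathcal A=\mathcal G\cap\{\gamma\subset\mathcal E(Q)\}$. Put $n_j=\ell^{3K^j}$, and let J be the largest index with $n_J\le e^{\sqrt\ell}$. Then $J\ge c\log\ell$ and $n_J\le Q$.

For 0 ≤ j < J, put
$$r_j=\lceil M\log n_{j+1}\rceil+1,\qquad q_j=\lfloor R/(2r_j)\rfloor.$$
Since $r_j\le C\log n_j\le C\sqrt\ell$, we have $q_j\log n_j\ge cR$.

Mark the vertices at which γ first reaches the distances $0,2r_j,\dots,2q_jr_j$ from o. They delimit $q_j$ subpaths. In the i-th subpath, let $f_{j,i}$ be the edge by which γ first reaches distance $(2i-1)r_j$. Its endpoints are at distance at least $r_j-1$ from all these marked vertices. Define the block of coordinates
$$\Xi_j=(\xi_{f_{j,i},\,n_j})_{1\le i\le q_j}.$$
Different blocks consist of different coordinates.

Suppose $\xi,\tilde\xi\in\mathcal A$ differ only in $\Xi_j,\dots,\Xi_{J-1}$. Since $n_0>bt_0$, causality shows that their trajectories agree up to $t_0$. The only differing coordinates with index less than $n_{j+1}$ lie in $\Xi_j$. Apply Lemma 7 to each subpath, with H = E, $m=n_{j+1}$ and $\rho=r_j-1$. We obtain
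$$\|\Xi_j-\tilde\Xi_j\|_\infty\le C\ell\, n_j^{-4}\le n_j^{-1}.$$

Thus, once all coordinates outside $\Xi_j,\dots,\Xi_{J-1}$ are fixed, $\mathcal A$ confines $\Xi_j$ to a cube of side $1/n_j$. This cube does not depend on the later blocks. The exponential density is at most 1. Integrating out $\Xi_{J-1},\dots,\Xi_0$ in that order gives
$$P(\mathcal A)\le\prod_{j<J}n_j^{-q_j}\le e^{-cRJ}\le e^{-c\ell\sqrt{\log\ell}}.$$
There are at most $(\Delta+1)^{2\ell}$ choices of γ, so the claim follows.

### Step 2. Three estimates

**Sections.** Let $t\ge t_0$, $\mathcal B\in\mathcal F_t$ and $n=\lceil bt\rceil$, and let f be an edge in U. Suppose every section of an event $\mathcal A\subset\mathcal B\cap\mathcal G$ in the coordinate $\xi_{f,n}$ has diameter at most δ. Then
$$P(\mathcal A)\le\delta\,P(\mathcal B).\tag{3}$$
Indeed, $\mathcal A\subset\mathcal B\cap\{N_f(t)<n\}$. By causality, the latter event does not depend on $\xi_{f,n}$, so Fubini's theorem applies.

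**Twins.** Call two distinct paths *twins* if they have the same endpoints and their lengths have the same parity. For twins γ, γ′ in U of length at most ℓ, and for $\mathcal B\in\mathcal F_{Q_i}$,
$$P\big(\mathcal B\cap\mathcal G\cap\{\gamma\cup\gamma'\subset\mathcal E(Q_{i+1})\}\big)\le Q^{-3}P(\mathcal B).\tag{4}$$
To see this, choose an edge f on exactly one of the two paths, and let $n=\lceil bQ_i\rceil$. On the event in (4), Lemma 5 gives
$$|A_\gamma(Q_{i+1})-A_{\gamma'}(Q_{i+1})|\le C\ell\,Q_{i+1}^{1-\alpha}.$$
The difference on the left is affine in $\xi_{f,n}$ with slope $\pm n^{-\alpha}$. So (3) applies with $\delta=C\ell Q_i^{-4}\le Q^{-3}$.

**Freezing.** For i = 1 and i = 3, put
$$H_i=\{e:N_e(Q_{i+1})\ge Q_i\}\subset\mathcal E(Q_i).$$
With high probability,
$$\text{no edge outside }H_i\text{ that touches }U\text{ is reinforced after time }Q_{i+1}.\tag{5}$$
Indeed, the residual of such an edge at time $Q_{i+1}$ is exponential with rate at most $Q_i^\alpha$. On $\mathcal G$, a further reinforcement requires this residual to be at most $CQ_{i+1}^{1-\alpha}$, by (1). That has probability at most $CQ^{-4}$, and at most Q edges touch U.

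### Step 3. Few paths and no twins

Let $L=\lceil\sqrt\varepsilon\,\ell\rceil$. There are at most $|U|(\Delta+1)^{2L}\le Q$ pairs of twins in U of length at most L. By (4) with i = 0, with high probability none of these pairs lies in $\mathcal E(Q_1)$.

Call an edge set *sparse* if it contains at most Q paths in U of length at most ℓ. Cut any such path of $\mathcal E(Q_1)$ into $p=\lceil\ell/L\rceil$ pieces of length at most L, allowing trivial pieces. When there are no short twins, each piece is determined by its endpoints and its parity. The number of paths is then at most
$$(2|U|)^{p+1}\le e^{C\sqrt\varepsilon\,\ell}\le Q.$$
So with high probability $\mathcal E(Q_1)$ is sparse, and hence so are $H_1$ and $H_3$.

For twins γ, γ′ in U of length at most ℓ, let
$$\mathcal B_{\gamma,\gamma'}=\{H_1\text{ is sparse and contains }\gamma\cup\gamma'\}\in\mathcal F_{Q_2}.$$
At most Q² of these events occur at once, so $\sum P(\mathcal B_{\gamma,\gamma'})\le Q^2$. When (5) holds, every edge of $\mathcal E(Q_3)$ in U belongs to $H_1$. Summing (4) with i = 2 now shows that, with high probability,
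$$\mathcal E(Q_3)\text{ contains no twins in }U\text{ of length at most }\ell.\tag{6}$$

### Step 4. The remaining paths die

Write $H=H_3$ and $\rho=\lfloor\ell/10\rfloor$. For a path γ from o of length at most ℓ and an edge $f\in\gamma$, let $\mathcal B_{\gamma,f}\in\mathcal F_{Q_4}$ be the event that:

- H is sparse and contains γ;
- the H-ball of radius 2ℓ about o lies in U;
- both endpoints of f are at H-distance at least ρ from both ends of γ.

By sparseness, $\sum_{\gamma,f}P(\mathcal B_{\gamma,f})\le\ell Q$. Let $\mathcal A_{\gamma,f}$ be the intersection of $\mathcal B_{\gamma,f}$, $\mathcal G$, the event (5) for i = 3, and $\{\gamma\subset\mathcal E(Q_5)\}$.

Take two arrays in $\mathcal A_{\gamma,f}$ that differ only at (f,n), where $n=\lceil bQ_4\rceil$. Their trajectories agree up to $s_0=Q_4$, so they have the same H. Consider an edge incident to a vertex at H-distance less than ρ from an end of γ. Either it lies in $H\setminus\{f\}$ and has type (a), or it has type (b) by (5). Also $\rho\ge M\log Q_5$.

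Lemma 7 and (3) therefore give $P(\mathcal A_{\gamma,f})\le Q^{-3}P(\mathcal B_{\gamma,f})$. So with high probability no $\mathcal A_{\gamma,f}$ occurs.

Finally, suppose all the high-probability events above hold and $\mathcal E(Q_5)$ contains a path $v_0=o,v_1,\dots,v_\ell$. By Step 1 and (5), this path lies in U and in H. Write |v| for the H-distance from o.

Among the three indices 0, ℓ/2 and ℓ there are i < j with
$$i+|v_i|\equiv j+|v_j|\pmod 2.$$
Join $v_i$ to $v_j$ in a breadth-first tree of H rooted at o. The resulting path has length at most $|v_i|+|v_j|$, and its length has the parity of j−i. If $|v_i|$ and $|v_j|$ were both less than ℓ/4, it would be a strictly shorter twin of $v_i,\dots,v_j$, contradicting (6).

Hence $|v_k|\ge\ell/4$ for some k. The path $\gamma=(v_0,\dots,v_k)$ has an edge f whose endpoints are at H-distances ρ and ρ+1 from o. Both are at H-distance at least ρ from $v_k$. So $\mathcal A_{\gamma,f}$ occurs, a contradiction. This proves Proposition 4. ∎

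## 4. Proof of Theorem 1

### Clusters are finite

Fix ℓ and t. The tallies at time t within distance ℓ of o depend on finitely many firings. They therefore agree with those of the WARM on the ball of radius r about o, for all sufficiently large r.

Consequently, the uniform bound of Proposition 4 also bounds the probability that G has a path of length ℓ from o with all tallies at least m(ℓ) at time t. Let t → ∞ and then ℓ → ∞. The cluster of o is almost surely finite.

### Reduction to a finite graph

Fix a finite connected subgraph $\mathcal C$ and an integer time t. From time t, run a second WARM on $\mathcal C$ alone, with the same tallies and firing times. While the tallies on $\mathcal C$ agree, let it copy every choice of the first process that falls in $\mathcal C$. This is a valid coupling, since a choice conditioned to fall in $\mathcal C$ has the correct law.

If $\mathcal C$ is a cluster and no other edge touching it is reinforced after time t, the two processes agree on $\mathcal C$ forever. There are countably many pairs $(\mathcal C,t)$. It therefore suffices to study a WARM on a finite connected graph, with arbitrary positive integer initial tallies, on the event that all its edges survive.

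### Convergence

This finite-dimensional step is standard; compare [HHK3] and [B]. We include the argument.

In the clock construction, a surviving edge e = uv satisfies
$$\sum_{k>N_e(t)}\xi_{e,k}k^{-\alpha}\le\sum_{w\in e}\big(\tau_w(\infty)-\tau_w(t)\big)=O(t^{1-\alpha}).$$
By the strong law, the left side is asymptotic to $N_e(t)^{1-\alpha}/(\alpha-1)$. Hence $\liminf N_e(t)/t>0$.

Let $\bar\lambda=\sum_v\lambda_v$, and let $x_n=\bar\lambda N/n$ when the total tally is n. Since $n\sim\bar\lambda t$, it suffices to prove that $x_n$ converges. We have
$$x_{n+1}-x_n=\frac{F(x_n)+\zeta_{n+1}}{n+1},\qquad F_e(x)=-x_e+\sum_{v\in e}\frac{\lambda_vx_e^\alpha}{S_v(x)},$$
where the $\zeta_n$ are bounded martingale differences. Moreover $F_e=x_e\,\partial\Psi/\partial x_e$, where
$$\Psi(x)=\alpha^{-1}\sum_v\lambda_v\log S_v(x)-\sum_ex_e$$
is analytic on the open positive orthant. The sequence $x_n$ stays in a compact subset of that orthant.

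By Azuma's inequality, $\sum_{k>n}\zeta_k/k=O(n^{-1/3})$ almost surely. Interpolate the points $x_n+\sum_{k>n}\zeta_k/k$ linearly at the times $s=\sum_{k\le n}1/k$. For large s, the resulting curve satisfies $z'=F(z)+O(e^{-s/3})$.

Put $g=|\nabla\Psi(z)|+e^{-s/3}$ and $h=\Psi(z)-C_0e^{-2s/3}$; constants here may be random. For large $C_0$ we have $h'\ge cg^2$, so h increases to a finite limit $h_\infty$.

Łojasiewicz's inequality states that $|\Psi-\Psi(x)|^p\le C|\nabla\Psi|$ near any point x, for some $p\in[\frac12,1)$. Cover the compact limit set of z by finitely many such neighbourhoods. For large s this gives $(h_\infty-h)^p\le Cg$, and hence
$$-\big((h_\infty-h)^{1-p}\big)'\ge cg\ge c'|z'|.$$
So z has finite length. Thus $x_n$ converges to a positive *equilibrium* x, that is, a zero of F. This proves part 2.

### Size bounds

We use the nonconvergence theorem of Pemantle [P] and Brandière–Duflo [BrD], in the form given in [B, Theorem 4.3]:

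> For a recursion as above, suppose F is smooth near an equilibrium at which DF has an eigenvalue with positive real part. Suppose the noise is bounded, with conditional covariance uniformly positive definite nearby. Then the equilibrium has a neighbourhood in which the sequence almost surely does not eventually remain.

We apply it on the hyperplane $\sum_ex_e=\bar\lambda$, where our noise is nondegenerate at positive points. Since $\sum_eF_e=\bar\lambda-\sum_ex_e$, the only eigenvalue lost by this restriction is −1. Countably many of the neighbourhoods cover all unstable positive equilibria. Hence, almost surely, DF has no positive eigenvalue at the limit x.

At a positive equilibrium,
$$\frac{\partial F_e}{\partial x_f}=(\alpha-1)\mathbf 1_{e=f}-\alpha x_e^\alpha x_f^{\alpha-1}\sum_{v\in e\cap f}\frac{\lambda_v}{S_v^2}.$$
Conjugation by $\operatorname{diag}(\sqrt{x_e})$ makes this matrix symmetric. Write $(\partial z)_v=\sum_{e\ni v}z_e$. After rescaling coordinates, the quadratic form of the symmetric matrix is
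$$(\alpha-1)\sum_ex_e^{1-2\alpha}z_e^2-\alpha\sum_v\lambda_vS_v^{-2}(\partial z)_v^2.\tag{7}$$

The equation F(x) = 0 gives $x_e\le2\Lambda$ and $\sum_{e\ni v}x_e\ge\lambda_v\ge1$. Hence $S_v\ge\Delta^{-\alpha}$. Since (7) is nonpositive,
$$\|z\|_2^2\le\Gamma\,\|\partial z\|_2^2\qquad\text{for all }z.\tag{8}$$

On a path with edges $e_1,\dots,e_k$, take $z_{e_i}=(-1)^i\sin\frac{\pi i}{k+1}$, and take z = 0 elsewhere. Then $\|\partial z\|_2^2=4\sin^2\!\big(\frac{\pi}{2(k+1)}\big)\|z\|_2^2$. So (8) gives $k+1\le\pi\sqrt\Gamma$.

For the volume bound, consider a finite tree with bipartition signs $\sigma_v=\pm1$. The equation ∂z = g is solvable exactly when $\sum_v\sigma_vg_v=0$. The solution is unique and satisfies
$$|z_e|=\Big|\sum_{v\text{ on one side of }e}\sigma_vg_v\Big|.\tag{9}$$
Take a spanning tree of a cluster with n vertices. Cutting off the largest branch at a centroid splits it into parts of sizes $n_1,n_2\ge(n-1)/\Delta$. Let $g=\sigma/n_1$ on the first part and $g=-\sigma/n_2$ on the second. Then |z| = 1 on the cut edge, so (8) gives
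$$1\le\Gamma\Big(\frac1{n_1}+\frac1{n_2}\Big)\le\frac{2\Delta\Gamma}{n-1}.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Take a finite tree whose degrees are all 1 or 3. Subdivide each edge once, and attach a pendant edge at each leaf. Call the result $\mathcal T$, and let it have n vertices and diameter D. Constants in this section are absolute, and α ≤ 2.

*Claim. If $(\alpha-1)nD\le c$, then $\mathcal T$ has a positive equilibrium at which all eigenvalues of DF are negative.*

Put $\beta=(\alpha-1)/\alpha$ and $w=x^\alpha$. The equilibrium equations become
$$y_u+y_v=w_{uv}^{-\beta},\qquad \partial w=1/y.$$
For β = 0 there is an explicit solution. Take $w^*=5/3$ on pendant edges and $w^*=5/6$ elsewhere. Take $y^*=2/5$ at the original vertices and $y^*=3/5$ at the new ones.

Let $\|w-w^*\|_\infty\le\frac12$, so that $|w_e^{-\beta}-1|\le C\beta$. Solve the first equation outward from a root, starting from the value of $y^*$ there. This gives $y^0$ with $\|y^0-y^*\|_\infty\le C\beta D$. The other solutions are $y=y^0+s\sigma$.

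Each term $\sigma_v/y_v$ is strictly decreasing in $\sigma_v(y_v-y_v^*)$, and $\sum_v\sigma_v/y_v^*=0$. So there is a unique small s with $\sum_v\sigma_v/y_v=0$, and $|s|\le C\beta D$.

Now solve ∂w′ = 1/y. By (9), $\|w'-w^*\|_\infty\le C\beta Dn\le\frac12$. The map w ↦ w′ is continuous, so Brouwer's theorem gives a fixed point. This is an equilibrium at which all $x_e$ and $S_v$ lie between positive absolute constants.

Root the tree and apply Cauchy–Schwarz to (9). Each vertex lies below at most D edges, so $\|z\|_2^2\le nD\|\partial z\|_2^2$. Hence (7) is negative definite when $(\alpha-1)nD$ is small. This proves the claim.

A finite WARM converges to any linearly stable equilibrium with positive probability [HHKR]. So all edges of the WARM on $\mathcal T$ survive with positive probability.

Next embed $\mathcal T$ in G so that every vertex outside $\mathcal T$ has a neighbour outside $\mathcal T$. Call an edge a *boundary edge* if it touches $\mathcal T$ but does not belong to it. Until a boundary edge is reinforced, the k-th firing of any vertex selects one with probability at most
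$$p_k=\frac{\Delta}{\Delta+\max(1,k/\Delta)^\alpha}.$$
These numbers are less than 1 and summable.

Generate each choice with two independent uniform variables. The first decides between boundary and non-boundary edges, and the second chooses within that class. With positive probability, the k-th first variable exceeds $p_k$ for every k, at every endpoint of a boundary edge. Then no boundary edge is ever reinforced. This event is independent of the firing times and second variables, which on it drive a WARM on $\mathcal T$.

Thus an event of positive probability, depending only on vertices within distance 1 of $\mathcal T$, makes $\mathcal T$ a cluster. Far-apart copies are independent, so infinitely many copies are clusters.

In ℤ² ⊂ ℤᵈ, take the spine $\{-1,\dots,2k+1\}\times\{0\}$ with legs $\{2i\}\times\{0,1,2,3\}$ for 0 < i < k. Here n and D both have order k, so we may take k of order $(\alpha-1)^{-1/2}$.

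In a regular tree, build $\mathcal T$ from a ball of the 3-regular tree. Then $D\le C\log n$, which gives part 2. ∎

## 6. Proof of Theorem 3

### Yule representation

Let α = 1 and $\tau_v(t)=\int_0^tS_v^{-1}ds$. Since $S_v=O(t)$, we have $\tau_v\to\infty$. The compensator of $N_{uv}$ is $\int N_{uv}\,d(\tau_u+\tau_v)$.

We use the multivariate time-change theorem [BN]. It applies to counting processes with no common jumps whose compensators are continuous and tend to infinity. Run on the time scales of their own compensators, they become independent unit Poisson processes. It follows that $N_{uv}=Y_{uv}(\tau_u+\tau_v)$ for independent Yule processes $Y_e$.

Put $X_e(t)=N_e(t)/(t+d)$ and $\varphi_v=\tau_v-\frac12\log(t+d)$. For e = uv,
$$\log X_e(t)=\log W_e+\varphi_u(t)+\varphi_v(t)+\eta_e(t),\tag{10}$$
where $\eta_e(t)\to0$ almost surely. The centred jump times of a Yule process form an L²-bounded martingale. By Doob's inequality, $\sup_r|\log Y_e(r)-r|\in L^2$. So $\eta_e(t)$ is bounded in L² and tends to 0 in L².

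### The vertex sums tend to 2

Let $s_v=\sum_{e\ni v}X_e(t)$. Translation invariance gives $Es_v=2$. In the time $r=\log(t+d)$,
$$\frac{d\varphi_0}{dr}=\frac1{s_0}-\frac12,\qquad \frac{d}{dr}E\varphi_0=E\,\frac{(s_0-2)^2}{4s_0}\ge0.$$
By (10) and Jensen's inequality, $E\varphi_0$ is bounded above. So $4E\varphi_0$ increases to a finite limit μ.

Poisson tail bounds show that $s_0\in[\frac12,C]$ outside an event of probability $Ce^{-ct}$. Also $s_0\ge2d/(t+d)$, and $s_0$ has bounded moments. Therefore
$$\psi(r)=\|s_0-2\|_2^2+\|s_0^{-1}-\tfrac12\|_2^2$$
is integrable in r. Cauchy–Schwarz gives $\|\varphi_0\|_2\le C\sqrt r$. Since $\liminf r\psi(r)=0$, there are times $t_k\to\infty$ along which
$$s_0\to2\ \text{ in }L^2,\qquad E[(s_0-2)\varphi_0]\to0.\tag{11}$$

### Convergence

We use a stationary version of the relative-entropy projection argument for matrix scaling [Cs]. Let $\mathcal X$ be the set of random fields x ≥ 0 with ∂x ≡ 2 that are equivariant under even translations. Write
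$$\langle a\rangle=E\sum_{e\ni0}a_e,\qquad \Phi(x)=\langle x\log(x/W)\rangle.$$

For $x\in\mathcal X$, stationarity gives $\langle x_{uv}(\varphi_u+\varphi_v)\rangle=4E\varphi_0$. Also $\langle x\rangle=\langle X(t)\rangle=2$. Pinsker's inequality and (10) yield
$$\tfrac14\langle|x-X(t)|\rangle^2\le\Big\langle x\log\frac{x}{X(t)}\Big\rangle\longrightarrow\Phi(x)-\mu.\tag{12}$$
So any $x\in\mathcal X$ with $\Phi(x)\le\mu$ is the L¹ limit of X(t). In particular there is at most one such x.

By (10) and (11),
$$\Phi(X(t_k))=2E[s_0\varphi_0]+o(1)\to\mu.$$
Let X be a weak L² limit point of $X(t_k)$. Then $X\in\mathcal X$ by (11). The functional Φ is convex and L²-continuous on nonnegative fields, hence weakly lower semicontinuous. So $\Phi(X)\le\mu$, and (12) gives X(t) → X in L¹.

Since $E\varphi_0$ increases, $E\log X_e(t)$ is bounded below, while $EX_e(t)\le2$. Fatou's lemma gives $E|\log X_e|<\infty$. In particular $X_e>0$.

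### Two exact identities

The stars of the even vertices partition the edges. For even w and $e\ni w$, write $W_e=Z_wP_e$, where $Z_w=\sum_{f\ni w}W_f$. Since the $W_e$ are i.i.d. exponentials, the families P and Z are independent. For $x\in\mathcal X$,
$$\Phi(x)=\langle x\log(x/P)\rangle-2E\log Z_0.$$
By Jensen's inequality, the field $E[X\mid P]\in\mathcal X$ also has Φ ≤ μ. It therefore equals X.

Thus X is a function of W and is independent of $Z_w$ for even w. By translation invariance, the same holds for odd w. Since $W_f\le Z_w$ for $w\in f$, every χ(e,f) is finite, and
$$\sum_{f\ni w}\chi(e,f)=0\qquad\text{for every vertex }w.\tag{13}$$

Second, the φ terms in (10) cancel in an alternating sum around a unit square. Hence
$$\text{the alternating sum of }\log(X_e/W_e)\text{ around every unit square is }0.\tag{14}$$

### Infinite susceptibility

Let $u_1,\dots,u_d$ be the unit vectors, and put
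$$k_{ij}(x)=(-1)^{x_1+\dots+x_d}\,\chi(\{0,u_i\},\{x,x+u_j\}).$$
Suppose $\sum_f|\chi(e,f)|<\infty$ for one edge e, and hence for every edge by symmetry. Then the Fourier transforms $\hat k_{ij}(p)=\sum_xk_{ij}(x)e^{\mathrm ip\cdot x}$ are continuous. Identity (13) gives
$$\sum_j(1-e^{\mathrm ip_j})\,\hat k_{1j}(p)=0.$$
Take covariances of (14) with the $W_f$, and use $\operatorname{Cov}(\log W_f,W_f)=1$. This gives
$$(1-e^{\mathrm ip_2})\big(\hat k_{11}(p)-1\big)=(1-e^{\mathrm ip_1})\,\hat k_{21}(p).$$
For small s ≠ 0, the first equation forces $\hat k_{11}(su_1)=0$ and the second forces $\hat k_{11}(su_2)=1$. This contradicts continuity at 0. ∎

## References

[AHY] Angel, Hermon and Yao, *Long-time behavior of graph-based weakly reinforced Pólya urns*, 2026, as cited in [Q].

[B] M. Benaïm, *On strict convergence of stochastic gradients*, arXiv:1610.03278.

[BD] A. Bandyopadhyay and D. Das, *Interacting urn schemes on infinite graphs: a representation approach*, arXiv preprint, November 2026.

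[BN] T. C. Brown and M. G. Nair, *A simple proof of the multivariate random time change theorem for point processes*, J. Appl. Probab. 25 (1988), 210–214.

[BrD] O. Brandière and M. Duflo, *Les algorithmes stochastiques contournent-ils les pièges?*, Ann. Inst. H. Poincaré Probab. Statist. 32 (1996), 395–427.

[CH] Y. Couzinié and C. Hirsch, *Weakly reinforced Pólya urns on countable networks*, arXiv:2010.03347.

[Cs] I. Csiszár, *I-divergence geometry of probability distributions and minimization problems*, Ann. Probab. 3 (1975), 146–158.

[D] B. Davis, *Reinforced random walk*, Probab. Theory Related Fields 84 (1990), 203–229.

[HHK1] C. Hirsch, M. Holmes and V. Kleptsyn, *Absence of WARM percolation in the very strong reinforcement regime*, Ann. Appl. Probab. 31 (2021), 199–217.

[HHK2] C. Hirsch, M. Holmes and V. Kleptsyn, *WARM percolation on a regular tree in the strong reinforcement regime*, arXiv:2009.07682.

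[HHK3] C. Hirsch, M. Holmes and V. Kleptsyn, *Infinite WARM graphs III: strong reinforcement regime*, Nonlinearity 36 (2023), doi:10.1088/1361-6544/acc9a0.

[HHKR] R. van der Hofstad, M. Holmes, A. Kuznetsov and W. Ruszel, *Strongly reinforced Pólya urns with graph-based competition*, Ann. Appl. Probab. 26 (2016), 2494–2539.

[P] R. Pemantle, *Nonconvergence to unstable points in urn models and stochastic approximations*, Ann. Probab. 18 (1990), 698–712.

[Q] S. Qin, *Homogenization of weakly reinforced Pólya urns on countable networks*, arXiv:2610.11780.
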